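\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathbf M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Breakdown of the $K(2,2)$ equation at the collision of two compactons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two compactons of the equation $u_t+(u^2)_x+(u^2)_{xxx}=0$, the faster behind the slower, form an exact solution until their supports meet. We prove that, for every pair of distinct positive speeds, this solution cannot be continued past the first contact for any length of time, either as a nonnegative weak solution in the energy class or as an $H^2$ solution of arbitrary sign. The obstruction persists under small nonnegative changes of the data in $L^3$. In particular, there are smooth, strictly positive periodic solutions which break down in finite time. The proof constructs a self-similar solution which governs the contact, shows that it always radiates, and shows that the rear edge of the faster compacton cannot absorb the radiation while remaining nonnegative.
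\end{abstract}

\maketitle

\section{Introduction}

When the dispersion in a wave equation vanishes with the amplitude, solitary waves can have compact support. The basic example is the $K(2,2)$ equation of Rosenau \& Hyman \cite{RH},
\begin{equation}\label{K22}
u_t+D(u^2)=0,\qquad D:=\partial_x+\partial_x^3 .
\end{equation}
Its compactons are the waves $cQ(x-ct)$, where
$$
Q(z):=\tfrac43\sin^2(z/4)\ \text{ for }0\le z\le4\pi,\qquad Q(z):=0\ \text{ otherwise}.
$$
Compactons with disjoint supports do not interact. Thus for $c_1>c_2>0$,
\begin{equation}\label{U0}
U_0(x,t):=c_1Q(x-c_1t+4\pi)+c_2Q(x-c_2t)
\end{equation}
solves \eqref{K22} for $t\le0$. At $t=0$ the two waves touch at $x=0$.

The equation owes its reputation to what simulations show next. The waves emerge almost unchanged and leave behind a small ripple of both signs \cite{RH}. The experiment has been repeated with many schemes \cite{dF,ChL,LSY,MCCS}, which disagree about the ripple and even about its presence. Hyman \cite{H} has recently derived constraints on the ripple from the conservation laws, under hypotheses supported by numerics. Ambrose, Simpson, Wright \& Yang \cite{ASWY} suspected that the disagreement comes from the equation rather than from the schemes. They proved that the model $u_t=2uu_{xxx}$ is ill-posed in $H^2$, a natural space for compactons, and gave numerical evidence that \eqref{K22} is ill-posed there too, even for positive data. (Their convention differs from \eqref{K22} by $x\mapsto-x$.)

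Several rigorous results have followed. Ambrose \& Wright \cite{AW} proved local well-posedness of \eqref{K22} for smooth periodic data bounded away from zero, and showed that a solution loses smoothness if it ever reaches zero. Zilburg \& Rosenau \cite{ZR} proved that nonnegative compactly supported solutions leave $W^{3,\infty}$ in finite time. Jeong \& Oh \cite{JO} proved ill-posedness in spaces of high regularity near cubic zeros. For a related equation, Germain, Harrop-Griffiths \& Marzuola \cite{GHM} constructed solutions which are very flat at the edges of their support. None of these classes of solutions contains the compactons, and so the original question remains: \emph{does \eqref{K22} have a solution which describes the collision?}

We show that in the two most natural classes it does not. Whatever the speeds, \eqref{U0} has no continuation to any positive time as a nonnegative weak solution in the energy class, and none in $H^2$, of whatever sign. Any continuation in the energy class must therefore become negative immediately. In this sense the negative values seen in simulations are forced by the equation. The obstruction is stable in $L^3$, and so it also gives finite time breakdown for uniformly positive smooth solutions, which to our knowledge was not known. The precise statements are Theorem \ref{main} and Corollary \ref{cor}.

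The mechanism is as follows. Near the point of contact the solution is forced to be close to a positive self-similar solution $t^2F(x/t)$ of $u_t+(u^2)_{xxx}=0$. The profile $F$ has an oscillatory tail, so the contact emits short waves. These travel backwards through the faster compacton. Since $\int_0^{4\pi}Q^{-1/3}<\infty$, a wave of temporal frequency $\omega$ reaches the rear edge in a time of order $\omega^{-2/3}$. There it has to pass into the region where $u=0$, and a nonnegative function cannot oscillate about zero. The contradiction thus arises at distance $4\pi$ from the contact.

\begin{remark}
The use of a self-similar solution found by shooting follows \cite{ASWY}, although the profile and its role are different here. The stability estimate combines the relative entropy method \cite{Daf} with Benjamin's energy--momentum functional \cite{Ben}, using the nonlocal momentum of \eqref{K22} described in \cite{RZ}. Martel \& Merle \cite{MM} detected the defect of a soliton collision by comparison with an approximate solution, for the quartic KdV equation and a small ratio of speeds. Here the small parameter is the time since contact, which is why all speeds can be treated.
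\end{remark}

In Section \ref{S2} we state the properties of the self-similar solution and deduce the main theorem. In Section \ref{S3} we construct the self-similar solution. Section \ref{S4} gives a short independent proof of breakdown for the Gaussian data simulated in \cite{ASWY}.

\section{A radiating self-similar solution implies breakdown}\label{S2}

If $\Psi_t+(D\Psi)^2=0$, then $u=D\Psi$ solves \eqref{K22}. At small scales $D$ is close to $\partial_x^3$. The function $t^5Z(\xi)$, $\xi=x/t$, solves $\Psi_t+\Psi_{xxx}^2=0$ when
\begin{equation}\label{ODE}
5Z-\xi Z'+F^2=0,\qquad F:=Z''' .
\end{equation}
The edge of a compacton of speed $c$ corresponds to the explicit solution
$$
Z_c:=\frac{c(\xi-c)^5}{720},\qquad F_c:=\frac{c(\xi-c)^2}{12}.
$$

\begin{proposition}\label{profile}
For all $c_1>c_2>0$ there is a solution $Z\in C^\infty(\R)$ of \eqref{ODE} with the following properties, where $\zeta_i:=Z-Z_{c_i}$.
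\begin{enumerate}[{\rm(i)}]
\item $F>0$, and there is $c_*>0$ such that $(\xi-c_*)F'(\xi)\ge0$ for all $\xi$.
\item As $\xi\to+\infty$, $\zeta_2$ and its derivatives decay faster than any power.
\item As $\xi\to-\infty$, $\zeta_1^{(j)}=O(|\xi|^{-7/4-j/2})$ for every $j\ge0$.
\item There are $A\ne0$ and $\varphi_0$ such that, as $\xi\to-\infty$,
$$
\zeta_1'''(\xi)=A|\xi|^{-13/4}\cos\big(\sqrt{24|\xi|/c_1}+\varphi_0\big)+O(|\xi|^{-15/4}).
$$
\end{enumerate}
\end{proposition}

The proof is in Section \ref{S3}. We first use the proposition to prove the main result.

Fix $c_1>c_2>0$ and $t_0\le0$. Let $\M$ be $\R$ or a circle of length greater than $8\pi+c_1|t_0|$. An \emph{energy solution} on $[t_0,T]$ is a weakly continuous map $u:[t_0,T]\to L^3(\M)$ which solves \eqref{K22} in distributions and satisfies
\begin{equation}\label{class}
u^2\in L^2(t_0,T;H^1_{\rm loc}),\qquad \|u(t)\|_{L^3}\le\|u(t_0)\|_{L^3}\quad\text{for all }t.
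\end{equation}
These are the bounds suggested by the identity of Kato's type
$$
\frac{d}{dt}\int\phi\,\frac{u^3}3=-\frac32\int\phi'\big((u^2)_x\big)^2+\frac12\int(D\phi)u^4 ,
$$
valid for smooth solutions. Nothing is assumed about the support of $u$.

\begin{theorem}\label{main}
For every $T>0$ there is $\ep>0$ such that \eqref{K22} has no nonnegative energy solution on $[t_0,T]$ with $\|u(t_0)-U_0(t_0)\|_{L^3}<\ep$.
\end{theorem}

\begin{cor}\label{cor}
Let $T$ and $\ep$ be as in Theorem \ref{main}.
\begin{enumerate}[{\rm(i)}]
\item If $u_0\ge0$ and $\|u_0-U_0(t_0)\|_{L^3}<\ep$, then \eqref{K22} has no distributional solution in $L^\infty(t_0,T;H^2)$, of any sign, with $u(t_0)=u_0$. This applies in particular to $u_0=U_0(t_0)$.
\item On a circle of length greater than $8\pi$ there are smooth, strictly positive data, arbitrarily small in $H^2$, whose local solutions have arbitrarily short lifespan in $H^2$.
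\end{enumerate}
\end{cor}

\begin{proof}(Corollary \ref{cor})
Let $u\in L^\infty H^2$ be a solution. We show that it keeps its sign, as in \cite{dF,ZR}. We have $u_t\in L^\infty H^{-1}$ and $u_\pm^2\in L^\infty H^2$, and $(u_\pm^2)_x$ vanishes outside the open set $\{\pm u>0\}$. Hence
$$
\pm\frac d{dt}\int\frac{u_\pm^3}3=\int\big(u_\pm^2+(u_\pm^2)_{xx}\big)(u_\pm^2)_x=0 .
$$
So $u$ is a nonnegative energy solution if $u_0\ge0$, and (i) follows. For (ii), take $t_0=0$, mollify $U_0(0)$ and add a small positive constant. For every $T>0$ this gives data with lifespan at most $T$, and with $H^2$ norm bounded independently of $T$. Local solutions exist by \cite{AW}. Now apply the symmetry $u\mapsto ku(x,kt)$ with $k=T^{1/2}$.
\end{proof}

\begin{remark}
Theorem \ref{main} does not involve the nonlinearity at negative values of $u$. It therefore applies when $u^2$ is replaced by $|u|u$, as in \cite{GRV}, or by any other extension from $u\ge0$: a continuation of \eqref{U0} satisfying \eqref{class} is negative on a subset of positive measure of $\M\times(0,T)$, for every $T>0$. We make no claim about the existence of such sign-changing continuations below $H^2$.
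\end{remark}

The rest of this section proves Theorem \ref{main}. By the symmetry just used we take $c_1=1$. We are free to decrease $T$.

\subsection{An approximate solution}

Let $q(y):=Q(|y|)$ and $p(y):=\int_0^yq^2$. Since $q^2+(q^2)''=q$, we have $Dp=q$, and $cp(x-ct)$ solves $\Psi_t+(D\Psi)^2=0$. For $|y|\le4\pi$ set
$$
Y(y):=\int_0^y(2q)^{-1/3},\qquad X(y):=\frac{Y(y)^3}{162}.
$$
The function $X$ is odd and analytic on $(-4\pi,4\pi)$, and
\begin{equation}\label{X}
X=y+O(y^3),\qquad X'>0,\qquad 12\,q\,(X')^3=X^2 .
\end{equation}
Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix a smooth $\beta$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $t>0$ put $y_i:=x-c_it$ and
\begin{gather*}
\Theta_i:=t^5\zeta_i\big(c_i+X(y_i)/t\big),\qquad \Psi_i:=c_ip(y_i)+\chi(y_i)\Theta_i,\\
\Psi_a:=(1-\beta(x/t))\Psi_1+\beta(x/t)\Psi_2,\qquad U:=D\Psi_a,\qquad R:=\partial_t\Psi_a+U^2 .
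\end{gather*}
Thus $U_t+D(U^2)=DR$. For small $t$ and $|x|\ge5/2$, $U$ is given by \eqref{U0} and $R=0$.

Let $I$ be a compact interval, shorter than $\M$, with $[t_0-4\pi,4\pi]$ in its interior. Fix a smooth $b(x)\ge0$, supported in the interior of $I$ and positive on $[-4\pi,4\pi]$, such that
\begin{equation}\label{b}
b=\tfrac12\text{ near }-4\pi,\qquad b=c_*\text{ near }0,\qquad b=c_2\text{ near }4\pi .
\end{equation}

\begin{lemma}\label{approx}
Let $\varrho:=|x|+t$. If $T$ is small, then for $0<t\le T$ and $|x|\le3$,
$$
U\asymp\varrho^2,\qquad|U_t|+|U_x|\lesssim\varrho,\qquad|DR|\lesssim U,\qquad U_t+bU_x\le\frac{5U}{2t}.
$$
Moreover $U^2$ is bounded in $W^{3,\infty}$, $U(t)\to U_0(0)$ uniformly as $t\to0$, and
$$
\|R\|_{H^2}+\|U^{1/2}DR\|_{L^2}\lesssim t^{17/4}.
$$
\end{lemma}

\begin{proof}
Let $B$ be large, and consider first $Bt\le|x|\le3$. Here $\Psi_a=\Psi_i$, with $i=1$ on the left and $i=2$ on the right, and $|X(y_i)|\asymp\varrho$. Put $\Lambda:=(\varrho/t)^{1/2}$. Write $f=\cO(m)$ if $|\partial_x^jf|\le C_jm(\Lambda/\varrho)^j$ for all $j$, with constants independent of $B$. Regard $\Theta=\Theta_i$ as a function of $(X,t)$. Proposition \ref{profile} and \eqref{ODE} give
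\begin{equation}\label{Theta}
\partial_X^j\Theta=\cO(\varrho^{5-j}\Lambda^{j-27/2}),\qquad
\Theta_t-c_i\Theta_X+\frac{c_i}6X^2\Theta_{XXX}+\Theta_{XXX}^2=0 .
\end{equation}
By \eqref{X}, $D(\chi\Theta)=\Theta_{XXX}+\cO(\varrho^4\Lambda^{-21/2})$. In particular
\begin{equation}\label{Uout}
U=c_iq(y_i)+\cO(\varrho^2\Lambda^{-21/2}).
\end{equation}
In the coordinates $(y_i,t)$,
$$
R=\chi\Theta_t-c_i(\chi\Theta)_y+2c_iqD(\chi\Theta)+(D(\chi\Theta))^2 .
$$
Subtract $\chi$ times the equation in \eqref{Theta}. The linear terms of third order cancel exactly, by \eqref{X}. What remains is
$$
R=\cO(\varrho)\Theta+\cO(\varrho^2)\Theta_X+\cO(\varrho^3)\Theta_{XX}+\cO(\varrho^6\Lambda^{-21})=\cO(\varrho^6\Lambda^{-23/2}).
$$
Therefore
$$
|R|+|R_x|+|R_{xx}|+\varrho|DR|\lesssim\varrho^4\Lambda^{-17/2}=t^{17/4}\varrho^{-1/4},
$$
and $\varrho^{-1/4}$ is bounded in $L^2(-3,3)$. For $B$ large, \eqref{Uout} and $U_t=DR-D(U^2)$ give $U\asymp\varrho^2$, $|U_t|+|U_x|\lesssim\varrho$ and the bound on $U^2$. Hence $|U_t+bU_x|\le CU/(Bt)$. We fix $B$ so that $C/B\le2$.

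For $|x|\le Bt$ and $T$ small we have $\Psi_a=t^5Z(\xi)+t^7W_0$, because $p=y^5/720+O(y^7)$ and $X=y+O(y^3)$. It follows that $U=t^2F(\xi)+t^4W_1$ and $R=t^6W_2$. Here the $W_j$ are smooth functions of $(\xi,t)\in[-B,B]\times[0,T]$. By Proposition \ref{profile}(i), $U\asymp t^2$ and
$$
U_t+bU_x=t\big(2F-(\xi-c_*)F'\big)+O(t^3)\le2tF+O(t^3)\le\frac{5U}{2t}.
$$
Also $DR=O(t^3)$, and this region contributes $O(t^{9/2})$ to the norms of $R$. The remaining claims are immediate.
\end{proof}

\subsection{Relative energy estimates}

Let $u$ be a nonnegative energy solution and $t_1\ge t_0$. Choose $\Psi(t_1)\in W^{3,3}(I)$ with $D\Psi(t_1)=u(t_1)$, and set $\Psi(t):=\Psi(t_1)-\int_{t_1}^tu^2$. Then $D\Psi=u$ at all times. Put
$$
\Phi:=\Psi-\Psi_a,\qquad v:=u-U=D\Phi,\qquad g:=u^2-U^2=2Uv+v^2,
$$
so that $\Phi_t=-g-R$. Since $u\ge0$,
$$
\eta:=\tfrac13u^3-U^2u+\tfrac23U^3=\tfrac13v^2(2U+u)\ge\max\big\{\tfrac23Uv^2,\tfrac13|v|^3\big\}.
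$$
Define
$$
\cH:=\int_\M\eta+\frac12\int_Ib(\Phi_{xx}^2-\Phi_x^2)+K\int_I\Phi^2 .
$$
Because $\int b\Phi_x^2=-\int b\Phi\Phi_{xx}+\frac12\int b_{xx}\Phi^2$, we can fix $K$ so large that
\begin{equation}\label{coercive}
\cH\ge\int_\M\eta+\frac14\int_Ib(\Phi_{xx}^2+\Phi_x^2)+\int_I\Phi^2 .
\end{equation}

We use this functional in two settings. In the first, $t_1=0$ and $\Psi_a$, $b$ are as above. In the second, $t_1=t_0<0$, time is restricted to an interval $[t_0,t_2]$ with $t_2<0$, and
$$
\Psi_a:=c_1p(y_1)1_{y_1<0}+c_2p(y_2)1_{y_2>0},\qquad U=U_0,\qquad R=0 .
$$
In that case we take for $b(x,t)$ a fixed cutoff in $x$ times a positive smooth function, with $b=c_i$ on the support of the $i$th compacton. Then $U_t+bU_x=0$. In both settings $b\gtrsim1$ on the support of $U$, and $|b_t|\lesssim b$.

\begin{lemma}\label{rel}
Let $\mathcal R:=\|R\|_{H^2}+\|U^{1/2}DR\|_{L^2}$. In both settings,
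\begin{multline*}
\cH(t)\le\cH(t_1)+\frac13\int\big(u(t)^3-u(t_1)^3\big)\\
+\int_{t_1}^t\Big(\int(U_t+bU_x)v^2\,dx+C\cH+C\mathcal R\cH^{1/2}\Big)ds ,
\end{multline*}
where $C$ depends on $u$ only through an upper bound for $\cH$.
\end{lemma}

\begin{proof}
The function $U^2$ is compactly supported, Lipschitz in $t$ and bounded in $W^{3,\infty}$. It is therefore an admissible test function in \eqref{K22}. Using $D(U^2)=DR-U_t$ and $\int U^2D(U^2)=0$, we get
$$
\frac d{dt}\int\big(\eta-\tfrac13u^3\big)=\int U_tv^2-\int g\,DR .
$$
The last term is at most $C\mathcal R\cH^{1/2}+C\cH$ in size, since $|DR|\lesssim U$.

By \eqref{class}, $\Phi_x\in L^\infty H^2(I)$ and $\Phi_{xt}\in L^2L^2(I)$. This justifies the identity
$$
\frac d{dt}\frac12\int b(\Phi_{xx}^2-\Phi_x^2)=\frac12\int b_t(\Phi_{xx}^2-\Phi_x^2)+\int(bv+b_x\Phi_{xx})(g+R)_x .
$$
The term containing $R$ equals $\int b(\Phi_xR_x-\Phi_{xx}R_{xx})=O(\mathcal R\cH^{1/2})$. Next,
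$$
Uv^2+\tfrac23v^3=\tfrac23(u^2)^{3/2}-Uu^2+\tfrac13U^3 .
$$
Since $u^2\in H^1(I)$ for almost every $t$, the chain rule gives $vg_x=(Uv^2+\frac23v^3)_x+U_xv^2$. So the term containing $g$ equals
$$
\int bU_xv^2-\int b_x\big(Uv^2+\tfrac23v^3+vg\big)-\int(b_{xx}\Phi_{xx}-b_x\Phi_x)g .
$$
The second integral is $O(\cH)$. For the third, note that
$$
\|\Phi\|_{W^{3,3}(I)}\lesssim\|v\|_{L^3}+\|\Phi\|_{L^2(I)}\lesssim\cH^{1/3}.
$$
Hence, for $j=0,1,2$,
$$
\int_I|\partial_x^j\Phi||g|\le2\|U^{1/2}\partial_x^j\Phi\|_{L^2}\|U^{1/2}v\|_{L^2}+\|\partial_x^j\Phi\|_{L^3(I)}\|v\|_{L^3}^2\lesssim\cH .
$$
The case $j=0$ also controls $\frac d{dt}\int_I\Phi^2=-2\int_I\Phi(g+R)$.
\end{proof}

From now on we suppose that Theorem \ref{main} is false. Then there are nonnegative energy solutions $u^n$ on a common interval $[t_0,T]$ with $u^n(t_0)\to U_0(t_0)$ in $L^3$. Let
$$
z:=x-t+4\pi
$$
be the coordinate measured from the rear edge of the faster compacton.

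\begin{lemma}\label{limit}
For $T$ small there are $\Phi\in L^\infty(0,T;W^{3,3}(I))$ and $N\in L^\infty(0,T;L^{3/2}(I))$ such that, with $v:=D\Phi$ and $u:=U+v$,
\begin{equation}\label{limiteq}
\Phi_t=-2Uv-N-R,\qquad\Phi(0)=0,\qquad u\ge0,\qquad N\ge v^2 .
\end{equation}
For a fixed neighborhood $I'$ of $[-4\pi,4\pi]$ and almost every $t$,
\begin{equation}\label{sharp}
\|\Phi(t)\|_{H^2(I')}^2+\int_I\big(UN+N^{3/2}\big)\,dx+\int_0^t\!\!\int_{0<z<1}zN\,dx\,ds\lesssim t^{21/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $t_0<0$, choose the potentials so that $\Phi^n(t_0)\to0$ in $W^{3,3}(I)$. Lemma \ref{rel} in the second setting and Gronwall's inequality give $u^n(t)\to U_0(t)$ in $L^3$ for each $t<0$. By \eqref{K22} the $u^n$ are equicontinuous in time as distributions, so $u^n(0)\rightharpoonup U_0(0)$. By \eqref{class}, $\limsup\|u^n(0)\|_{L^3}\le\|U_0(0)\|_{L^3}$, so this convergence is strong. Thus in all cases we can use the first setting, with $\cH^n(0)\to0$ and $\int(u^n(t)^3-u^n(0)^3)\le o(1)$. The $\cH^n$ are uniformly bounded.

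For $|x|\ge3$, \eqref{b} gives $U_t+bU_x\le CU-\kappa_0z1_{0<z<1}$ for some $\kappa_0>0$. Indeed, the left side is $-\frac12Q'(z)$ near the rear edge and vanishes near the front edge, and $U\gtrsim1$ on the rest of its support in $|x|\ge3$. For $|x|\le3$, Lemma \ref{approx} gives two bounds:
$$
\int_{-3}^3(U_t+bU_x)(v^n)^2\le\frac4t\cH^n,\qquad
\int_{-3}^3(U_t+bU_x)(v^n)^2\lesssim\int_{-3}^3U^{1/2}(v^n)^2\lesssim(\cH^n)^{5/6}.
$$
Let
$$
h(t):=\limsup_{n\to\infty}\Big(\cH^n(t)+\kappa_0\int_0^t\!\!\int_{0<z<1}z(v^n)^2\Big).
$$
By Lemma \ref{rel} and Fatou's lemma,
$$
h(t)\le\int_0^t\Big(\min\big\{4h/s,\,Ch^{5/6}\big\}+Ch+Cs^{17/4}h^{1/2}\Big)ds .
$$
The second entry of the minimum gives $h\lesssim t^6$. For $T$ small, the first gives
$$
h(t)\le h_1(t):=\int_0^t\big(5h/s+Cs^{19/2}\big)ds .
$$
Then $(t^{-5}h_1)'\le Ct^{9/2}$, and $t^{-5}h_1\to0$ as $t\to0$. Hence $h\lesssim t^{21/2}$.

Finally, let $\Phi$ and $N$ be weak-$*$ limits of $\Phi^n$ and $(v^n)^2$ along a subsequence. The claims follow from \eqref{coercive} and weak lower semicontinuity.
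\end{proof}

We will show that \eqref{limiteq} and \eqref{sharp} are incompatible.

\subsection{Consequences of positivity at the rear edge}

We now work in the coordinates $(z,t)$. Fix a small $\delta>0$, to be chosen at the end, and decrease $T$ so that $T\le\delta/(B+1)$. This does not affect the constant in \eqref{sharp}. Unless we say otherwise, constants may now depend on $\delta$.

Fix a small $z_0>0$. For $-z_0\le z\le4\pi-\delta$ we have $\Psi_a=\Psi_1$. Put
$$
\Pi:=\Phi+\chi\Theta_1,\qquad w:=U^2+2Uv+N\ge0,\qquad N_1:=w-2Qu+Q^2,
$$
where $Q=Q(z)$. Then $D\Pi=u-Q$, $\Pi(0)=0$ and
\begin{equation}\label{Pi}
\Pi_t-\Pi_z=Q^2-w=-2QD\Pi-N_1 .
\end{equation}
Also $0\le N_1\le2N+2(U-Q)^2$. For $z\le1$ we have $\Pi=\Phi$ and $N_1=N$. By \eqref{Theta} and \eqref{sharp}, on this interval of $z$,
\begin{equation}\label{Pibound}
\|\Pi\|_{H^2}+\|QD\Pi\|_{L^2}+\|N_1\|_{L^{3/2}}\lesssim t^{21/4},\qquad\int_1^{4\pi-\delta}N_1\,dz\lesssim t^{21/2}.
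\end{equation}

Let $\Omega$ be a large parameter. For $\omega\in[\Omega,2\Omega]$ set
$$
\gamma:=\delta^{-1/3}\Omega^{2/3},\quad\lambda:=\gamma+i\omega,\quad
\bar f:=\int_0^Te^{-\gamma t}f\,dt,\quad\hat f:=\int_0^Te^{-\lambda t}f\,dt .
$$
The integrals are taken at fixed $z$.

\begin{lemma}\label{edge}
$\displaystyle\int_{-2/\Omega}^{4\pi-\delta}\bar N_1\,dz+\Omega^{-2}\int_{-2/\Omega}^{-1/\Omega}\bar u\,dz\lesssim\Omega^{-53/9}$.
\end{lemma}

\begin{proof}
From \eqref{sharp},
\begin{equation}\label{avg}
\int_0^1z\bar N\,dz\lesssim\Omega^{-7},\qquad\|\bar N\|_{L^{3/2}}\lesssim\Omega^{-16/3},\qquad\gamma\|\bar\Phi\|_{H^2}\lesssim\Omega^{-7/2}.
\end{equation}
Average \eqref{Pi} in time and differentiate twice. Since $(Q^2)''=Q-Q^2$ and $\Phi_{zzz}=v-\Phi_z$, we obtain for $z<1$
\begin{equation}\label{convex}
\bar w''=\bar u+f,\qquad f:=-\overline{Q^2}-\bar\Phi'-\gamma\bar\Phi''-e^{-\gamma T}\Phi_{zz}(T).
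\end{equation}
As $\bar u\ge0$, this says that $\bar w$ is nearly convex.

Let $\ell_1:=\Omega^{-19/18}$ and $\ell_2:=\Omega^{-7/9}$. By \eqref{avg},
$$
\int_{-2\ell_2}^{2\ell_1}|f|\lesssim\ell_2^{1/2}\Omega^{-7/2}=\Omega^{-35/9}.
$$
Since $w\le2Q^2+2N$ for $z<1$, \eqref{avg} also provides points $z_+\in(\ell_1,2\ell_1)$ and $z_-\in(-2\ell_2,-\ell_2)$ with
$$
\bar w(z_+)\lesssim\gamma^{-1}\ell_1^4+\Omega^{-7}\ell_1^{-2}\lesssim\Omega^{-44/9},\qquad
\bar w(z_-)\lesssim\ell_2^{-2/3}\Omega^{-16/3}.
$$
Apply the Dirichlet Green's function of $(z_-,z_+)$ to \eqref{convex}. For $-3/\Omega\le z\le\ell_1$ we get
$$
\bar w(z)\le\bar w(z_+)+\frac{z_+-z}{z_+-z_-}\bar w(z_-)+(z_+-z)\int_{z_-}^{z_+}|f|\lesssim\Omega^{-44/9};
$$
the middle term is $O(\Omega^{-136/27})$.

Because $u\ge0$ we have $N\le w+Q^2$ for $z<1$, and so $\int_{-2/\Omega}^{\ell_1}\bar N\lesssim\Omega^{-53/9}$. By \eqref{avg}, $\int_{\ell_1}^1\bar N\lesssim\Omega^{-7}/\ell_1=\Omega^{-107/18}$. By \eqref{Pibound}, the region $z\ge1$ contributes $O(\Omega^{-23/3})$.

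Lastly, test \eqref{convex} with $\phi(\Omega z)$, where $0\le\phi\in C_c^\infty(-3,0)$ and $\phi=1$ on $[-2,-1]$. This gives $\int_{-2/\Omega}^{-1/\Omega}\bar u\lesssim\Omega^{1-44/9}+\Omega^{-35/9}\lesssim\Omega^{-35/9}$.
\end{proof}

\subsection{Solutions of the adjoint equation}

Next we build a test function which links the rear edge to a neighborhood of the contact. Fix $0\le\psi\in C_c^\infty(-2,-1)$, not identically zero. Let $\chi_\delta$ be smooth and nonincreasing, equal to $1$ for $z\le4\pi-2\delta$ and to $0$ for $z\ge4\pi-\delta$, with $|\chi_\delta'|\le2/\delta$. With $0<\arg\lambda<\pi/2$, set
\begin{equation}\label{mu}
\mu:=e^{i\pi/3}\lambda^{1/3}=i\omega^{1/3}+\mu_1,\qquad\mu_1=\tfrac13\gamma\omega^{-2/3}+O(\Omega^{-1/3}).
\end{equation}
Both $\mu_1$ and $\Omega\partial_\omega\mu_1$ are bounded. In this subsection $X$ and $Y$ are evaluated at $z$.

\begin{lemma}\label{adjoint}
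For large $\Omega$ and $\omega\in[\Omega,2\Omega]$ there are a number $\kappa$ and a function $\theta$, supported in $[-2/\Omega,4\pi-\delta]$, such that $\kappa$, $\theta$, $\Omega\partial_\omega\kappa$ and $\Omega\partial_\omega\theta$ are uniformly bounded and, in distributions,
$$
\cL\theta:=\lambda\theta+\theta'-D(2Q\theta)
=D\Big[\kappa\Omega^{-2}\psi(\Omega z)+C_0\mu^{-5}\chi_\delta'(Y')^{-2}e^{-\mu Y}\Big]+O_{L^\infty}(\Omega^{-1}).
$$
Here $C_0\ne0$ is an absolute constant.
\end{lemma}

\begin{proof}
We use the Meijer function $G^{3,0}_{0,3}(s\,|\,0,1,-4)$,
$$
\cG(s):=\frac1{2\pi i}\int_{5-i\infty}^{5+i\infty}\Gamma(\sigma)\Gamma(\sigma+1)\Gamma(\sigma-4)s^{-\sigma}d\sigma ,
$$
continued to the Riemann surface of the logarithm. The functional equation of $\Gamma$ gives $(s^2\cG)'''-6\cG'=-\cG$. Summing residues gives
$$
\cG=s^{-4}E_0(s)+E_1(s)\log s+E_2(s)\,s\log^2s
$$
with $E_j$ entire. Barnes' expansion \cite[\S5.7]{Luke} states that
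$$
\cG(s)=\frac{2\pi}{\sqrt3}s^{-4/3}e^{-3s^{1/3}}\big(1+O(|s|^{-1/3})\big)\qquad\text{as }|s|\to\infty,
$$
uniformly in closed subsectors of $|\arg s|<4\pi$. By Cauchy's estimates it may be differentiated.

Let $\vartheta(s):=\cG(e^{i\pi}s)-\cG(e^{-i\pi}s)$. Then $(s^2\vartheta)'''-6\vartheta'=\vartheta$, and $\vartheta=E_3(s)+E_4(s)\,s\log s$ with $E_3$, $E_4$ entire. For $\pi/4\le\arg s\le\pi/2$, the second term in the definition of $\vartheta$ is exponentially small at infinity, and
\begin{equation}\label{vartheta}
|\vartheta(s)|+|s\vartheta'(s)|\lesssim(1+|s|)^{-1}.
\end{equation}

Put $\theta_0(X):=\vartheta(6\lambda X)$ and $h_0(X):=X^2\theta_0/6$, so that $h_0'''=\lambda\theta_0+\theta_0'$. For $0<z\le4\pi-\delta$ we make a change of variables of Langer's type and set $\theta_1(z):=(X')^2\theta_0(X)$. By \eqref{X}, $k:=2Q\theta_1$ equals $h_0(X)/X'$. If $\Sigma$ is the Schwarzian derivative of $X$, then
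$$
k'''+2\Sigma k'+\Sigma'k=(X')^2h_0'''(X).
$$
Consequently
$$
\cL\theta_1=(X')^2(X'-1)\theta_0'+2X'X''\theta_0+(2\Sigma-1)k'+\Sigma'k=O\big(z|\theta_0|+z^2|\theta_0'|\big).
$$
This is $O(\Omega^{-1})$ by \eqref{vartheta}.

Set $\theta:=\chi_\delta\theta_1$ for $z>0$. We have $3(6e^{i\pi}\lambda X)^{1/3}=\mu Y$ and $2Q=(Y')^{-3}$. On the support of $\chi_\delta'$, Barnes' expansion therefore gives $|\theta_1|+|\theta_1'|\lesssim\Omega^{-1}$ and
$$
6Q\theta_1''=C_0\mu^{-2}Y'e^{-\mu Y}+O(\Omega^{-1}),\qquad C_0\ne0 .
$$
Hence, for $z>0$,
$$
\cL\theta=-6\chi_\delta'Q\theta_1''+O(\Omega^{-1})=C_0\mu^{-5}D\big[\chi_\delta'(Y')^{-2}e^{-\mu Y}\big]+O(\Omega^{-1}).
$$

For $z<0$, where $Q=0$, set
$$
\theta(z):=\kappa\Omega^{-2}\int_{-\infty}^ze^{-\lambda(z-z')}D[\psi(\Omega z')]\,dz' .
$$
Then $\cL\theta=\kappa\Omega^{-2}D[\psi(\Omega z)]$ there, and
$$
\theta(0^-)=-\kappa\Omega^{-3}(\lambda+\lambda^3)\int e^{\lambda s/\Omega}\psi(s)\,ds .
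$$
The coefficient of $\kappa$ is bounded away from zero, because the argument of $e^{\lambda s/\Omega}$ varies by at most $2<\pi$ on the support of $\psi$. At $z=0$ the function $2Q\theta$ is $C^1$, and its second derivative jumps by $\frac13\vartheta(0)$. We choose $\kappa$ so that $\theta(0^-)=\frac23\vartheta(0)$. Then the Dirac masses in $\theta'$ and $D(2Q\theta)$ cancel. The uniform bounds follow from these formulas and \eqref{vartheta}.
\end{proof}

\subsection{The contradiction}

\begin{proof}(Theorem \ref{main})
Let $Y_*:=Y(4\pi)$ and $Y_1(z):=Y_*-Y(z)=Y(4\pi-z)$. We measure the radiation which leaves the contact by
$$
J(\omega):=\int\widehat{(u-Q)}\,\chi_\delta'(Y')^{-2}e^{\mu Y_1}dz,\qquad
\langle J\rangle:=\frac1\Omega\int_\Omega^{2\Omega}J(\omega)\,d\omega .
$$

\emph{Upper bound.} By \eqref{Pi},
$$
\lambda\hat\Pi-\hat\Pi'+2QD\hat\Pi=-\hat N_1-e^{-\lambda T}\Pi(T).
$$
With \eqref{Pibound}, this gives $\|\hat\Pi\|_{L^1}\lesssim\Omega^{-1}\gamma^{-25/4}\lesssim\Omega^{-31/6}$. Multiply the same equation by $\theta$, integrate, and use Lemma \ref{adjoint} and $D\Pi=u-Q$. The result is
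$$
J=C_0^{-1}\mu^5e^{\mu Y_*}\Big(\int\hat N_1\theta\,dz-\kappa\Omega^{-2}\int\hat u\,\psi(\Omega z)\,dz+O(\Omega^{-37/6})\Big).
$$
The phase $\omega^{1/3}Y_*-\omega t$ has second derivative in $\omega$ of size $\Omega^{-5/3}$. By van der Corput's lemma \cite[Ch.~VIII]{Stein}, uniformly in $z$ and $t$,
$$
\Big|\frac1\Omega\int_\Omega^{2\Omega}e^{i(\omega^{1/3}Y_*-\omega t)}\mu^5e^{\mu_1Y_*}\theta(z)\,d\omega\Big|\lesssim\Omega^{-1+5/6+5/3}=\Omega^{3/2}.
$$
The same holds with $\kappa$ in place of $\theta$. Since $N_1\ge0$ and $u\ge0$, Fubini's theorem and Lemma \ref{edge} give
\begin{equation}\label{upper}
|\langle J\rangle|\lesssim\Omega^{3/2-53/9}+\Omega^{5/3-37/6}\lesssim\Omega^{-13/3-1/18}.
\end{equation}

\emph{Lower bound.} Write $J=J_1+J_2$ according to $u-Q=(U-Q)+v$. On the support of $\chi_\delta'$ we have $-2\delta\le y_1\le-\delta$ and $U-Q=D\Theta_1$. Moreover $|X(y_1)|=Y_1^3/162$ and $X'(y_1)^3=X(y_1)^2(Y')^3/6$. Proposition \ref{profile}(iii) and (iv) therefore give
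$$
U-Q=A_1(Y')^3Y_1^{-15/4}t^{21/4}\cos\big(\varphi(t)+\varphi_0\big)+O(t^{23/4}),\qquad
\varphi(t):=\Big(\frac{4Y_1^3}{27t}\Big)^{1/2},
$$
where $A_1\ne0$ is independent of $\delta$. The remainder contributes $O(\Omega^{-9/2})$ to $\widehat{U-Q}$.

In the main term substitute $t=\omega^{-2/3}s$. This produces a factor $\omega^{-25/6}$, the amplitude $s^{21/4}\exp(-\gamma\omega^{-2/3}s)$, and the two phases $-\omega^{1/3}(s\pm\varphi(s))$. Only $s+\varphi(s)$ has a critical point. It lies at $s=Y_1/3$, with critical value $Y_1$ and second derivative $9/(2Y_1)$. Away from this point, including near $s=0$ and $s=\infty$, one integration by parts gains $\omega^{-1/3}$. By stationary phase and \eqref{mu},
$$
\widehat{U-Q}=A_2\,\omega^{-13/3}(Y')^3Y_1^2e^{-\mu Y_1}+o(\Omega^{-13/3}),
$$
uniformly in $z$ and $\omega$, with $A_2\ne0$ independent of $\delta$. Since $Y'Y_1^2=54X'(y_1)$,
$$
J_1=54A_2\,\omega^{-13/3}\int\chi_\delta'X'(y_1)\,dz+o(\Omega^{-13/3}).
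$$
The integral tends to $-1$ as $\delta\to0$. So there is $a_0>0$, independent of small $\delta$, such that $|\langle J_1\rangle|\ge a_0\Omega^{-13/3}$ for $\Omega$ large.

In the estimate of $J_2$ the constants are independent of $\delta$, once $\Omega$ is large. On the support of $\chi_\delta'$ we have $Y_1\le C\delta^{1/3}$, hence $|e^{\mu Y_1}|\le C$ by \eqref{mu}. Also $(Y')^{-2}\le C\delta^{4/3}$. So the kernel in $J$ has $L^2$ norm at most $C\delta^{5/6}$. On the same set $U\ge\delta^2/C$, so \eqref{sharp} gives $\|v\|_{L^2}^2\le C\delta^{-2}t^{21/2}$ there. By the Cauchy--Schwarz inequality and Plancherel's theorem in $t$,
$$
|\langle J_2\rangle|\le C\delta^{5/6}\big(\Omega^{-1}\delta^{-2}\gamma^{-23/2}\big)^{1/2}=C\delta^{7/4}\Omega^{-13/3}.
$$
Fix $\delta$ with $C\delta^{7/4}\le a_0/2$. Then $|\langle J\rangle|\ge\frac12a_0\Omega^{-13/3}$ for all large $\Omega$, which contradicts \eqref{upper}.
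\end{proof}

\section{Construction of the self-similar solution}\label{S3}

We now prove Proposition \ref{profile}. Write $c:=c_2$. We construct a one-parameter family of solutions asymptotic to $Z_c$ at $+\infty$. Sign conditions carry these to $\xi=0$. There, moment inequalities place them in a trapping region, which carries them to $-\infty$. Finally we vary the parameter to obtain every $c_1>c$.

Let $S:=F''$ and $G:=F'''$. Differentiating \eqref{ODE} repeatedly gives
\begin{gather}
4Z'-\xi Z''+2FF'=0,\qquad (F^2)''=\xi F-3Z'',\label{d12}\\
2FG=(\xi-6S)F'-2F,\label{d3}\\
2FG'+8F'G=(\xi-6S)S-F',\label{d4}\\
2FG''+10F'G'+(20S-\xi)G=0.\label{d5}
\end{gather}
By \eqref{d12}, the pair $W:=F^2$ and $Z''$ solves
\begin{equation}\label{system}
W''=\xi\sqrt W-3Z'',\qquad(Z'')'=\sqrt W .
\end{equation}
The right sides grow at most linearly in the unknowns. So a positive solution can be continued for as long as $F$ stays away from zero.

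\subsection{Solutions near $+\infty$}

Let $k:=\sqrt{24/c}$. With $F$ replaced by $F_c$, equation \eqref{d5} has the solutions
$$
G_-=(\xi-c)^{-9/2}K_5(k\sqrt{\xi-c}),\qquad G_+=(\xi-c)^{-9/2}I_5(k\sqrt{\xi-c}),
$$
where $K_5$ and $I_5$ are modified Bessel functions. We seek $F=F_c+f$ with $f=-\frac12\int_\xi^\infty(\xi'-\xi)^2G\,d\xi'$. Dividing \eqref{d5} by $2F$ and using variation of constants leads to
\begin{equation}\label{volterra}
G=-\alpha G_-+\int_\xi^\infty\mathcal K(\xi,\xi')\,\mathcal N[G](\xi')\,d\xi' ,
\end{equation}
where
$$
|\mathcal K|+|\partial_\xi\mathcal K|\lesssim(\xi')^Ce^{k(\sqrt{\xi'}-\sqrt\xi)},\qquad
|\mathcal N[G]|\lesssim(|f|+|f'|+|f''|)(|G|+|G'|),
$$
with the corresponding bound for differences. Let $\alpha$ range over a bounded set and let $\xi_0$ be large. Then the right side of \eqref{volterra} is a contraction on the unit ball for the norm $\sup_{\xi\ge\xi_0}e^{3k\sqrt\xi/4}(|G|+|G'|)$, and the integral is $O(\xi^Ce^{-3k\sqrt\xi/2})$. We obtain solutions which depend continuously on $\alpha\ge0$. If $\alpha=0$ then $G=0$. If $\alpha>0$ then $G<0$ near $+\infty$.

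Set $Z:=Z_c-\frac12\int_\xi^\infty(\xi'-\xi)^2f\,d\xi'$. The left side of \eqref{ODE} has vanishing fifth derivative and tends to zero at $+\infty$, so \eqref{ODE} holds. Property (ii) follows from \eqref{d5}. From now on $\alpha>0$, and we continue the solution to the left while $F>0$.

\subsection{Behavior for $\xi\ge0$}

Let $a:=2FS-(F')^2$. Then $a'=2FG$ and $a(+\infty)=0$.

\begin{lemma}\label{right}
The solution exists on $[0,\infty)$, where $F>0$ and $6S>\min\{\xi,c\}$. Moreover $F'(0)<0$.
\end{lemma}

\begin{proof}
As long as $G<0$ we have $a>0$ and $6S>c$. Suppose that $G$ has a largest zero $\xi_1$. At $\xi_1$, \eqref{d3} gives $(\xi-6S)F'=2F$, and then \eqref{d4} gives $2FG'=a/F'$. Since $G'(\xi_1)\le0$ and $a(\xi_1)>0$, we get $F'(\xi_1)<0$. Thus $6S>\xi$ at $\xi_1$. By \eqref{d3},
$$
\big(F^3(6S-\xi)\big)'=-7F^3 ,
$$
so $6S>\xi$ also to the left of $\xi_1$. This proves $6S>\min\{\xi,c\}$ wherever the solution exists.

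Hence $\rho:=S-\frac c61_{\xi>c}$ is positive for $\xi\ge0$, and
\begin{equation}\label{rep}
F=F_c1_{\xi>c}+\int_\xi^\infty(\xi'-\xi)\rho(\xi')\,d\xi' .
\end{equation}
So $F$ stays away from zero for $\xi\ge0$, and $F'(0)=-\int_0^\infty\rho<0$.
\end{proof}

In particular $F$ is strictly convex on $[0,\infty)$, with a minimum at some $c_*>0$.

\subsection{A Lyapunov function and behavior for $\xi\le0$}

Where $P:=-F'$ is positive, define
$$
s:=\frac a{P^2},\qquad\nu:=\frac{4F^2}{P^3},\qquad d:=\nu+\frac{6Z''}{P^2},\qquad E:=s^2+\frac{d^2}\nu .
$$
Let a dot denote the derivative in $\tau:=\frac12\log F$, which increases as $\xi$ decreases. From \eqref{d12} and \eqref{d3},
$$
\dot P=(1+s)P,\qquad\dot a=-4a+P^2d,\qquad(P^2d)^{\textstyle\cdot}=-\nu a .
$$
Therefore
$$
\dot s=d-(6+2s)s,\qquad\dot d=-2(1+s)d-\nu s,\qquad\dot\nu=(1-3s)\nu ,
$$
and so
\begin{equation}\label{lyap}
\dot E=-(12+4s)s^2-(5+s)\frac{d^2}\nu,\qquad\Big(\log\frac{P^2}F\Big)^{\textstyle\cdot}=2s .
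\end{equation}
In particular, $\dot E\le-3E$ whenever $E<4$.

\begin{lemma}\label{trap}
At $\xi=0$ we have $E<4$ and $2<\nu\le12$, for every $\alpha>0$.
\end{lemma}

\begin{proof}
Let $m_j:=\int_0^\infty\xi^j\rho\,d\xi$. The function $Z-Z_c1_{\xi>c}$ decays rapidly and has fifth derivative $\rho$. So at $\xi=0$,
$$
P=m_0,\qquad F=m_1,\qquad Z''=-m_2/2,\qquad Z'=m_3/6 .
$$
Put $m:=m_2/m_0^2$. The identities \eqref{d12} at $\xi=0$ become
$$
m_3=3m_0m_1,\qquad m=\tfrac23(3+s).
$$
Since $S(0)>0$, we have $s>-1$ and $m>4/3$. Since $\rho>0$, the Cauchy--Schwarz inequality gives $m_1^2\le m_0m_2$ and $m_2^2\le m_1m_3=3m_0m_1^2$. That is,
$$
\tfrac43m^2\le\nu\le4m .
$$
Hence $m\le3$, $s\le3/2$ and $2<\nu\le12$. The quantity $d/\sqrt\nu=\sqrt\nu-3m/\sqrt\nu$ increases with $\nu$, so
$$
-\frac{11}{6\sqrt3}<\frac{2m}{\sqrt3}-\frac{3\sqrt3}2\le\frac d{\sqrt\nu}\le\frac{\sqrt m}2<1 .
$$
Thus $E<\frac94+\frac{121}{108}<4$.
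\end{proof}

By Lemma \ref{trap} and \eqref{lyap}, to the left of $\xi=0$ we have
$$
|s|\le E(0)^{1/2}\big(F/F(0)\big)^{-3/4},
$$
and $P^2/F$ stays between two positive constants. So the solution exists on all of $\R$, with $F'<0$ for $\xi\le0$. This proves (i). Moreover the limit
$$
c_1(\alpha):=\lim_{\xi\to-\infty}\frac{3P^2}F
$$
exists, and
\begin{equation}\label{c1}
\Big|\log c_1(\alpha)-\log\frac{3P(0)^2}{F(0)}\Big|\le\frac43E(0)^{1/2}.
\end{equation}
The convergence is locally uniform in $\alpha>0$, so $c_1(\alpha)$ is continuous.

\subsection{Behavior for $\alpha$ small or large}

\begin{lemma}\label{range}
We have $c_1(\alpha)\to c$ as $\alpha\to0$, and $c_1(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Let $\alpha\to0$ along a sequence. By \eqref{system}, along a subsequence $W$ converges in $C^2$ and $Z''$ in $C^1$, on compact subsets of $[0,\infty)$. The limit has $F=F_c$ for $\xi\ge c$, so $W=W'=Z''=0$ at $\xi=c$. By \eqref{rep} and $\rho\ge\xi/6$ on $[0,c]$, the limit has $F>0$ and $P>0$ on $[0,c)$, and the convergence is smooth there.

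For the limit, $|Z''|\le(c-\xi)F$ on $[0,c)$. Hence $W''=(c+o(1))\sqrt W$ as $\xi\to c^-$. Multiplying by $W'$ and integrating gives $P^2=(c/3+o(1))F$. Since $W''=(3+s)P^2$, it follows that $s\to0$. Also $\nu\asymp c-\xi$ and $d=O(c-\xi)$. So $E\to0$ as $\xi\to c^-$. By \eqref{lyap}, $E\equiv0$ and $3P^2/F\equiv c$ on $[0,c)$. Now \eqref{c1} shows that $c_1(\alpha)\to c$.

Next suppose that $c_1(\alpha)$ is bounded along a sequence $\alpha\to\infty$. At $\xi=0$ we have $P^2/F=2(P/\nu)^{1/2}$. So \eqref{c1} and Lemma \ref{trap} bound $P(0)$, and then $F(0)$. By \eqref{rep}, $0<f\le F(0)\le C$ on $[c,\infty)$. There the positive, decaying function $V:=F^2-F_c^2$ satisfies
$$
V''=\xi f+3\int_\xi^\infty f\ge\frac{\xi V}{2F_c+C},\qquad\text{where}\quad\frac\xi{2F_c+C}\sim\frac{k^2}{4\xi}.
$$
The maximum principle gives $V\le Ce^{-0.9k\sqrt\xi}$ for large $\xi$, uniformly along the sequence. By the same equation and its derivatives, $f,\dots,f^{(4)}$ are uniformly $O(e^{-0.8k\sqrt\xi})$. At a fixed large $\xi$, both $G$ and the integral in \eqref{volterra} are therefore bounded. So $\alpha$ is bounded, a contradiction.
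\end{proof}

\subsection{Final steps}

\begin{proof}(Proposition \ref{profile})
By Lemma \ref{range} and continuity we can choose $\alpha$ with $c_1(\alpha)=c_1$. Properties (i) and (ii) have been proved.

Let $r:=-\xi\to\infty$. By \eqref{lyap}, $(\sqrt F)_r=\sqrt{c_1/12}+O(r^{-3/2})$, so $F=c_1r^2/12+O(r)$. The function $\zeta=\zeta_1$ solves
\begin{equation}\label{zeta}
(F+F_{c_1})\zeta'''=\xi\zeta'-5\zeta .
\end{equation}
We regard this as a linear equation. In the variable $\sigma:=\sqrt{24r/c_1}$ it reads
$$
\zeta_{\sigma\sigma\sigma}-\frac3\sigma\zeta_{\sigma\sigma}+\big(1+O(\sigma^{-2})\big)\zeta_\sigma-\Big(\frac{10}\sigma+O(\sigma^{-3})\Big)\zeta=0 .
$$
The limiting characteristic roots $0,\pm i$ are distinct. So the associated first order system can be diagonalized up to an error $O(\sigma^{-2})$, with diagonal entries $10/\sigma$ and $\pm i-7/(2\sigma)$. By Levinson's theorem \cite[Ch.~3]{CL} there is a basis of solutions for which $(\zeta,\zeta_\sigma,\zeta_{\sigma\sigma})$ equals
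$$
\sigma^{10}\big((1,0,0)+o(1)\big),\qquad\sigma^{-7/2}e^{\pm i\sigma}\big((1,\pm i,-1)+O(\sigma^{-1})\big).
$$
The rate in the last two holds because they are obtained by integrating the error from infinity.

Since $\zeta'''=F-F_{c_1}=O(r)$, we have $\zeta=O(\sigma^8)$, so the first solution does not occur in $\zeta$. Nor can $\zeta$ vanish identically near $-\infty$. If it did, uniqueness for \eqref{d3} would give $F=F_{c_1}$ on $(-\infty,c_1)$ and hence $F(c_1)=0$, contrary to (i). So $\zeta$ is a nonzero real combination of the two oscillatory solutions. This gives (iii) for $j\le2$, and \eqref{zeta} then gives (iv). Differentiating $2F_{c_1}\zeta'''+(\zeta''')^2=\xi\zeta'-5\zeta$ gives (iii) for all $j$ by induction.
\end{proof}

\section{Breakdown for concentrated positive data}\label{S4}

The simulations of \cite{ASWY} use the data $f_\lambda(x)=\lambda f(x/\lambda^{1/3})$ with $f(x)=e^{-4x^2}$, which tend to zero in $H^2(\R)$ as $\lambda\to0$. They suggest that the solutions fail to stay small up to a time independent of $\lambda$. A moment argument, in the spirit of \cite{ZR}, shows that the solutions in fact cease to exist.

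\begin{proposition}
There is $T_*<\infty$ such that, for all small $\lambda>0$, equation \eqref{K22} with $u(0)=f_\lambda$ has no nonnegative energy solution on $[0,T_*]$, and no solution in $L^\infty(0,T_*;H^2)$.
\end{proposition}

\begin{proof}
By the proof of Corollary \ref{cor}, it suffices to consider a nonnegative energy solution on $[0,T]$. Put $\ell:=\lambda^{1/3}$ and suppose $T\le\ell^{-2/3}$. By \eqref{class},
$$
\int_0^T\!\!\int_{-2}^2u^2\lesssim T\|f_\lambda\|_{L^3}^2\lesssim T\ell^{20/3}\le\ell^6 .
$$
Test \eqref{K22} with $\chi$ and with $x^2\chi$. For small $\ell$ this gives $\int\chi u\gtrsim\ell^4$ and $\int x^2\chi u\lesssim\ell^6$ on $[0,T]$. Since $u\ge0$, there is a constant $C_1$ with $\int_{|x|\le C_1\ell}u\gtrsim\ell^4$. Hence $\int_{|x|\le C_1\ell}u^2\gtrsim\ell^7$.

Let $\phi_0'''=e^{-x^2}$ with $\phi_0(0)=\phi_0'(0)=\phi_0''(0)=0$, and test with $\phi:=\ell^2\phi_0(x/\ell)\chi$. We have $|\phi|\lesssim x^2\chi$ and $D\phi=\ell^{-1}e^{-x^2/\ell^2}\chi+O(1)$. Therefore
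$$
T\ell^6\lesssim\int_0^T\!\!\int\ell^{-1}e^{-x^2/\ell^2}\chi u^2\lesssim\ell^6 .
$$
So $T\le C_2$ for an absolute constant $C_2$. We take $T_*:=C_2+1$.
\end{proof}

\end{document}
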